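\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\bh{\boldsymbol{h}}
\def\bx{\boldsymbol{x}}
\def\bv{\boldsymbol{v}}
\def\bH{\boldsymbol{H}}
\def\mX{\mathcal{X}}
\def\mL{\mathcal{L}}
\def\mO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}

\begin{document}

\title{Optimal Delivery Time for Two-Antenna Coded Caching with Uncoded Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a time-varying broadcast channel in which a transmitter with $L$ antennas serves $K$ single-antenna users. Each user caches an uncoded fraction of a library of at least $K$ files. For $L=2$ we determine the optimal high-SNR delivery time for every $K$ and every cache size. When the cached fraction is $t/K$, it equals $1-t/K+\binom{K-2}{t+1}/\big(2\binom{K}{t}\big)$, and it is linear between these points. The converse holds for all delivery schemes, linear or not. The achievability scheme is an asymptotic interference alignment scheme with multiple base vectors. The base vectors are rational functions on an algebraic curve that passes through the channel realization, and the existence of a suitable curve is reduced to a bound on the vanishing order of polynomials. For arbitrary $L$, the same arguments determine the optimal delivery time under uncoded placement within a factor of two, and exactly when $t\ge K-L-1$.
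\end{abstract}

\begin{IEEEkeywords}
Coded caching, interference alignment, degrees of freedom, multicast, multiple-input single-output broadcast channel.
\end{IEEEkeywords}

\section{Introduction}

Caches at the receivers allow one transmission to serve several users with different requests. Suppose that each of $K$ users stores a fraction $t/K$ of a library. With one transmit antenna, the scheme of Maddah-Ali and Niesen \cite{mn14} delivers any set of requests in normalized time $(K-t)/(t+1)$. This is optimal when the caches hold uncoded bits and there are at least $K$ files \cite{wtp20,yma18}.

The corresponding question for $L\ge2$ antennas has remained open. Combining multicasting with zero-forcing gives the delivery time
\begin{equation}\label{eq.zf}
(K-t)/\min(K,t+L),
\end{equation}
see \cite{smk16,nma17}. This is optimal among one-shot linear schemes with uncoded placement \cite{lbe22}, but interference alignment can do better. Hachem, Niesen and Diggavi \cite{hnd18} achieve
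\begin{equation}\label{eq.hnd}
1-\frac tK+\frac{\binom{K-1}{t+1}}{L\binom Kt}
\end{equation}
without any cooperation among the antennas. Xu, Tao and Liu \cite{xtl17} combine alignment with zero-forcing, and improve on both expressions for some parameters, in particular at $t=K-L-1$. The converses in \cite{hnd18,xtl17} are tight only up to constant factors in general, namely $13.5$ and $12$. (Those papers also treat limited caches at the transmitters.) To the best of our knowledge, the optimal tradeoff under uncoded placement has not been found for all $K$ for any $L\ge2$.

In this paper, we find it for $L=2$. We build on the way Ke, Ramamoorthy, Wang and Yin \cite{krwy12} use the alignment scheme of Cadambe and Jafar \cite{cj08,cj09} for general message demands. They apply monomials in commuting diagonal matrices to \emph{multiple base vectors}, so that all unwanted messages at a receiver share one subspace. Their base vectors are drawn independently of the channel. Ours are functions of the channel. We view the channel as a point on a curve, chosen so that at many other points of the curve one beam nulls far more than $L-1$ users. Each such point supplies a base vector. Our contributions are as follows.
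\begin{itemize}
\item[(i)] We determine the optimal delivery time under uncoded placement for two antennas, for all $K$ and all cache sizes. It is strictly below \eqref{eq.zf} and \eqref{eq.hnd} whenever $1\le t\le K-3$.
\item[(ii)] For every $L$, we prove a converse, and we give a scheme whose delivery time is expressed through the largest vanishing order of a family of polynomials.
\item[(iii)] We deduce a factor-two characterization for every $L$, and the exact delivery time for two antennas with decentralized placement.
\end{itemize}

Several other ingredients come from earlier work. The converse joins the acyclic-set and averaging arguments of \cite{wtp20,yma18} to the entropy argument for compound broadcast channels in \cite{wsk07}. Alignment with respect to derived channel coefficients appears in \cite{aev12}. Separating desired symbols from interference by poles is the idea of cross subspace alignment \cite{jsj19}, which was carried to algebraic curves in \cite{mkh24}. Our curves come from the duality theorem of \cite{bdpp13}. The induction in Section~\ref{sec.order} adapts the one used by Keel and McKernan \cite{km13} for symmetric divisors on the moduli space of pointed rational curves.

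Section~\ref{sec.model} describes the model. Section~\ref{sec.main} states and proves the main results. Section~\ref{sec.disc} derives their consequences, and Section~\ref{sec.con} concludes.

We write $[K]=\{1,\dots,K\}$, $(a)^+=\max(a,0)$, and $\binom ab=0$ for $b>a\ge0$. Channel vectors are rows and beamforming vectors are columns. A polynomial \emph{vanishes to order $\mu$} on a set if all its partial derivatives of order less than $\mu$ vanish there.

\section{System Model}\label{sec.model}

A transmitter with $L$ antennas serves $K\ge L\ge 2$ single-antenna users. In slot $i$, user $k$ receives
\[
y_k(i)=\bh_k(i)\bx(i)+z_k(i),
\]
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$ and $\bx(i)\in\CC^L$ has average power at most $P$. The entries of the vectors $\bh_k(i)$ are i.i.d.\ over users, antennas and slots, with a bounded density and finite variance. Rayleigh fading is an example. All nodes know all channels. The converse allows them to know future channels too, while the scheme uses only the current one.

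The transmitter holds $N\ge K$ independent files $W_1,\dots,W_N$ of $F$ uniform bits each. Before the demands and channels are known, user $k$ stores a set $Z_k$ of at most $\gamma NF$ library bits. This is called \emph{uncoded placement}. Each user $k$ then requests a file $W_{d_k}$. The transmitter uses $n$ slots, and user $k$ decodes from $Z_k$ and its output sequence $Y_k$.

Let $R(P)$ be the supremum of the ratios $F/n$ that can be achieved as $F\to\infty$ with vanishing error probability for every demand vector. The \emph{delivery time} is
\[
T^*(\gamma)=\limsup_{P\to\infty}\frac{\log P}{R(P)} .
\]
Our lower bound also holds for the $\liminf$. Splitting each file in two and serving the parts separately shows that $T^*$ is convex.

\section{Delivery Time of the Cache-Aided Broadcast Channel}\label{sec.main}

For $t=0,\dots,K$, let
\begin{equation}\label{eq.Tt}
T_{L,t}=1-\frac tK+\frac{\binom{K-L}{t+1}}{L\binom Kt},
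\end{equation}
and let $T_L(\gamma)$ be the piecewise linear function with $T_L(t/K)=T_{L,t}$. Our main result is the following.

\begin{theorem}\label{thm.main}
If $L=2$, then $T^*(\gamma)=T_2(\gamma)$ for all $N\ge K\ge2$ and all $\gamma\in[0,1]$.
\end{theorem}

We derive it from bounds that hold for every $L$. Put $m=K-t-1$, and suppose that $m\ge L$. For $U\subset[K]$ with $|U|=m$, let $\mathcal Z_U$ be the set of $(\bh_1,\dots,\bh_K)\in(\CC^L)^K$ such that the vectors $\bh_k$, $k\in U$, have rank less than $L$. These are the channels for which one beam nulls all users in $U$. Define
\[
\alpha=\sup\ \mu/D ,
\]
where the supremum is over nonzero polynomials $f(\bh_1,\dots,\bh_K)$ that are homogeneous of degree $D\ge1$ in each $\bh_k$ and vanish to order $\mu$ on every $\mathcal Z_U$.

\begin{theorem}\label{thm.gen}
For every $L$:
\begin{itemize}
\item[(a)] $T^*(\gamma)\ge T_L(\gamma)$ for all $\gamma\in[0,1]$.
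\item[(b)] If $m\ge L$, then $T^*(t/K)\le\big(1-\frac tK\big)\big(1+\frac{\alpha}{t+1}\big)$. If $m<L$, then $T^*(t/K)=1-t/K$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem.order}
If $L=2$, then $\alpha\le \dfrac{m(m-1)}{2(K-1)}$.
\end{lemma}

These two statements give Theorem~\ref{thm.main}. Indeed,
\begin{equation}\label{eq.id}
\Big(1-\frac tK\Big)\frac{m(m-1)}{(t+1)(K-1)}=\frac{\binom{K-2}{t+1}}{\binom Kt},
\end{equation}
so $T^*(t/K)\le T_{2,t}$ for every $t$. Convexity of $T^*$ covers the remaining values of $\gamma$, and part (a) gives equality.

\subsection{Discussion on the delivery time}

\subsubsection{The converse argument}
We prove Theorem~\ref{thm.gen}(a). Fix $K$ distinct requested files and an ordering of the users, and relabel the users in that order. All entropies below are conditioned on the channel sequence. The constants in $O(n)$ do not depend on $P$, and we take $P\ge1$.

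Let $A_k$ be the number of bits of $W_{d_k}$ that are not in $Z_k$. Let $\mathcal B$ consist of the bits of $W_{d_i}$ that are not in $Z_1\cup\dots\cup Z_i$, for all $i>L$. Let $\mathcal G$ consist of all other library bits.

For $k\le L$, both $Z_k$ and $W_{d_k}$ lie in $\mathcal G$. Fano's inequality and the power constraint give
\begin{align}
A_k&\le h(Y_k\mid Z_k)-h(Y_k\mid Z_k,W_{d_k})+o(F)\nonumber\\
&\le n\log P-h(Y_k\mid\mathcal G)+O(n)+o(F).\label{eq.c1}
\end{align}

For $i>L$, the cache $Z_i$ lies in the union of $\mathcal G$ and the files $W_{d_j}$ with $L<j<i$. Hence $\mathcal G$ and $Y_1,\dots,Y_K$ allow $\mathcal B$ to be decoded one file at a time, and
\[
|\mathcal B|\le h(Y_1,\dots,Y_K\mid\mathcal G)+O(n)+o(F).
\]
Let $\bH$ be the matrix with rows $\bh_1,\dots,\bh_L$ in a given slot. For $k>L$, the difference $y_k-\bh_k\bH^{-1}(y_1,\dots,y_L)^T$ is Gaussian noise of variance $1+\|\bh_k\bH^{-1}\|^2$. The logarithm of this variance has finite mean. This follows from Cramer's rule, because $\mathrm E(\log 1/|\det\bH|)^+<\infty$ by cofactor expansion, induction on $L$ and the bounded density. Thus $h(Y_k\mid Y_1,\dots,Y_L,\mathcal G)\le O(n)$, and
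\begin{equation}\label{eq.c2}
|\mathcal B|\le\sum_{k\le L}h(Y_k\mid\mathcal G)+O(n)+o(F).
\end{equation}
Adding \eqref{eq.c2} to the $L$ inequalities \eqref{eq.c1} gives
\[
\sum_{k\le L}A_k+|\mathcal B|\le Ln\log P+O(n)+o(F).
\]

Now average over all orderings and all choices of distinct files. Let $a_t$ be the fraction of library bits cached by exactly $t$ users. Such a bit is missed by the first $i$ users of a random ordering with probability $\binom{K-i}{t}/\binom Kt$. Since $\sum_{i=L+1}^K\binom{K-i}{t}=\binom{K-L}{t+1}$, we obtain
\begin{equation}\label{eq.c3}
F\sum_t a_tT_{L,t}\le n\log P+O(n)+o(F).
\end{equation}
The ratio $\binom{K-i}{t}/\binom Kt=\binom{K-t}{i}/\binom Ki$ is convex and nonincreasing in $t$, and therefore so is $T_{L,t}$. The cache constraint gives $\sum_t ta_t\le K\gamma$. By Jensen's inequality, $\sum_ta_tT_{L,t}\ge T_L(\gamma)$, which proves part (a).

\subsubsection{Shape of the tradeoff}
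The term $1-t/K$ in \eqref{eq.Tt} is the time that a user spends on its own missing bits. The last term is the time that it loses to interference. For $K=5$, $L=2$ and $t=1$, the expressions \eqref{eq.zf} and \eqref{eq.hnd} equal $4/3$ and $7/5$, while the optimum is $11/10$. For $L=2$, fixed $\gamma>0$ and $K\to\infty$, they tend to $(1-\gamma)/\gamma$ and $(1-\gamma)(1+\gamma)/(2\gamma)$, while the optimum tends to $(1-\gamma)(1+\gamma^2)/(2\gamma)$.

\subsection{An example}

Let $L=2$, $K=4$ and $t=1$. The placement of \cite{mn14} leaves one message of $F/4$ bits for each pair of users. The optimal value here, $7/8$, is already achieved in \cite{xtl17}, but the example shows how our scheme works.

In each slot, draw a random scalar $s$ and random vectors $\boldsymbol b_k$, and write the channel as $\bh_k=\boldsymbol a_k+s\boldsymbol b_k$. Regard the entries of $\boldsymbol a_k$ and $\boldsymbol b_k$ as coefficients and $s$ as a variable. For each pair $U=\{k,l\}$, the determinant of $\bh_k(s)$ and $\bh_l(s)$ is a quadratic in $s$. At each of its two roots $p$, some vector $\bv_p$ is orthogonal to both $\bh_k(p)$ and $\bh_l(p)$. Take the beam $\bx_p=\bv_p/(s-p)$. User $j$ sees the gain
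\[
\bh_j(s)\bx_p=\boldsymbol b_j\bv_p+\frac{\bh_j(p)\bv_p}{s-p}.
\]
For the users in $U$, this gain does not depend on $s$. For the other two users it has a pole at $p$. We use $\bx_p$ for the message intended for those two users.

Each user now sees six desired gains with distinct poles, and all its interference lies in the single direction spanned by the function $1$. These statements hold over the field of coefficients, which change from slot to slot. Multiplying each beam by all monomials of bounded degree in the coefficients turns them into statements about a time-expanded channel. Every message then gets two dimensions out of seven, and the delivery time is $\frac14\cdot\frac72=\frac78$.

When $m>2$, many users must become parallel at the same value of $s$. In general, we replace the $s$-line by a curve of unspecified genus.

\subsection{Achievability of the delivery time}\label{sec.ach}

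We prove Theorem~\ref{thm.gen}(b).

\subsubsection{The multicast messages}
Use the placement of \cite{mn14}. Each file $W_d$ is split into equal parts $W_{d,S'}$, indexed by the $t$-subsets $S'$ of $[K]$, and user $k$ stores the parts with $k\in S'$. For each $(t+1)$-subset $S$, it then suffices to deliver $\bigoplus_{k\in S}W_{d_k,S\setminus\{k\}}$ to all users in $S$. This message has $F/\binom Kt$ bits. It is unwanted at $m$ users, and each user wants $\binom{K-1}{t}$ such messages.

If $m<L$, every message can be nulled at its unwanted users. Sending all messages together over $\binom{K-1}t$ slots, with independent random scalar coefficients, gives each user an invertible system almost surely. The delivery time is $1-t/K$, as in \cite{smk16}, and it is optimal by part (a). From now on, $m\ge L$.

\subsubsection{The set of alignment constraints}
Each receiver divides its output by the first entry of its channel vector. We may thus assume that $\bh_k=(1,h_{k2},\dots,h_{kL})$, where the $K(L-1)$ remaining entries have a joint density. The next proposition solves the alignment problem symbolically. It is proved in Section~\ref{sec.curve}.

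\begin{proposition}\label{prop.sym}
Let $\lambda>\alpha$. There exist fields $\CC\subset\FF\subset\KK$, vectors $\bh_k=(1,h_{k2},\dots,h_{kL})\in\KK^L$, $\FF$-subspaces $I_k\subset\KK$ of finite dimension $\delta_k$, and for each $(t+1)$-subset $S$ a family $\mX_S$ of $r_S$ vectors in $\KK^L$, such that:
\begin{itemize}
\item[i)] The $K(L-1)$ elements $h_{kj}$, $j\ge2$, are algebraically independent over $\CC$.
\item[ii)] If $k\notin S$ and $\bx\in\mX_S$, then $\bh_k\bx\in I_k$.
\item[iii)] For each $k$, the elements $\bh_k\bx$ with $\bx\in\mX_S$ and $S\ni k$ are linearly independent over $\FF$ modulo $I_k$.
\item[iv)] The totals $\delta=\sum_k\delta_k$ and $r=\sum_Sr_S$ satisfy $\delta<\lambda r$.
\end{itemize}
\end{proposition}

\subsubsection{Time expansion and base vectors}
Fix an $\FF$-basis of each $I_k$. Let $\Gamma\subset\FF$ be the finite set of coefficients that occur when the elements in ii) are expanded in these bases. Let $V_l\subset\FF$ be the $\CC$-span of all products of at most $l$ elements of $\Gamma$, and let $v_l=\dim_\CC V_l$. Then
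\begin{equation}\label{eq.fol}
cV_l\subset V_{l+1}\ \ (c\in\Gamma),\qquad 1\le v_l\le(l+1)^{|\Gamma|}.
\end{equation}
Because $v_l$ grows at most polynomially, we can choose $l$ with $v_{l+1}/v_l$ as close to $1$ as we wish.

We next turn the symbols into numbers. Let $\KK_0$ be the field generated over $\CC$ by $\Gamma$, the bases of the $I_k$, and the entries of the $\bh_k$ and of the vectors in the $\mX_S$. By i), we can write $\KK_0=\CC(h,u)(\omega)$. Here $h$ lists the $h_{kj}$, the finite list $u$ completes $h$ to a transcendence basis, and $\omega$ is a primitive element.

In a given slot, substitute the actual channel for $h$ and independent Gaussian variables for $u$. A nonzero polynomial in $(h,u)$ is then nonzero almost surely. For $\omega$, substitute a measurably chosen root of its minimal polynomial. This defines a $\CC$-algebra homomorphism from $\KK_0$ to random variables, taken modulo almost sure equality. Every nonzero element of $\KK_0$ has an inverse, so \emph{it is mapped to an almost surely nonzero random variable}.

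The numbers $r_S$ and $\delta_k$ need not be symmetric in the users. We therefore use $K!$ copies of the construction at once, one for each permutation $\sigma$ of $[K]$. In copy $\sigma$, user $\sigma(k)$ plays the role of user $k$. Each copy has its own Gaussian multiplier $w_\sigma$, independent of everything else. All auxiliary variables are drawn afresh in each slot and are known to all nodes. We use a $\tau$-fold time expansion, where
\begin{equation}\label{eq.tau}
\tau=\binom{K-1}{t}b+(K-1)!\,\delta\,v_{l+1},\qquad b=\frac{K!\,r\,v_l}{\binom K{t+1}} .
\end{equation}
The base vectors are the values of the $w_\sigma\bx$, $\bx\in\mX_S$, over these $\tau$ slots.

\subsubsection{Beamforming design}
Fix $\CC$-bases of $V_l$ and $V_{l+1}$. For every $\sigma$, every $S$, every $\bx\in\mX_S$ and every basis element $\phi$ of $V_l$, send one symbol of the message for $\sigma(S)$ along the beam $w_\sigma\phi\,\bx$, evaluated in copy $\sigma$. The symbol is held fixed over the $\tau$ slots. Each message receives exactly $b$ symbols.

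The symbols have modulus at most $\sqrt P$. In each slot we scale all beams by one positive number, independent of $P$, so that the power constraint holds. This only rescales the rows of the matrices below.

\subsubsection{Alignment at the receivers}
Consider user $\sigma(k)$ in copy $\sigma$. By ii) and \eqref{eq.fol}, each interfering gain $w_\sigma\phi\,\bh_k\bx$ is a linear combination, with fixed complex coefficients, of the $\delta_kv_{l+1}$ products $w_\sigma\psi\iota$. Here $\psi$ runs over the basis of $V_{l+1}$ and $\iota$ over the basis of $I_k$. Summing over $\sigma$, the interference at any user lies in the span of $(K-1)!\,\delta\,v_{l+1}$ columns of length $\tau$.

\subsubsection{Separation of signal and interference}
Together with the $\binom{K-1}tb$ desired gains, these products form $\tau$ random variables. We claim that every nontrivial complex linear combination of them is almost surely nonzero. Such a combination has the form $\sum_\sigma w_\sigma g_\sigma$, where $g_\sigma$ is the value in copy $\sigma$ of an element of $\KK_0$. By iii), and since $V_l\subset V_{l+1}\subset\FF$, at least one of these elements is nonzero. The corresponding $g_\sigma$ is almost surely nonzero, and $w_\sigma$ is continuous and independent of all the other variables. This proves the claim.

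The $\tau\times\tau$ matrix of desired and interference columns has independent rows, one for each slot. Given fewer than $\tau$ rows, choose a nonzero vector that they annihilate. By the claim, the next row almost surely does not annihilate it, so the rank increases. The matrix is therefore nonsingular almost surely.

\subsubsection{Achievable rates}
Each user inverts its matrix. It obtains each desired symbol in Gaussian noise whose variance is known to it, is almost surely finite, and does not depend on $P$. Take symbols uniform on the disk of radius $\sqrt P$ and code over many blocks. By Fatou's lemma, each symbol carries $(1-o(1))\log P$ bits to all users that want it. The auxiliary variables can then be fixed at a realization with small error probability for all demands.

By \eqref{eq.tau} and iv), the delivery time is at most
\[
\frac{\tau}{b\binom Kt}=\Big(1-\frac tK\Big)\Big(1+\frac{\delta}{r(t+1)}\cdot\frac{v_{l+1}}{v_l}\Big)
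\le\Big(1-\frac tK\Big)\Big(1+\frac{\lambda}{t+1}\cdot\frac{v_{l+1}}{v_l}\Big).
\]
Letting $v_{l+1}/v_l\to1$ and $\lambda\downarrow\alpha$ proves Theorem~\ref{thm.gen}(b).

\subsection{Construction of the base vectors}\label{sec.curve}

We now prove Proposition~\ref{prop.sym}. Besides standard facts (Hironaka's principalization of ideals, Bertini's theorem and the Riemann--Roch theorem), we use one published result. Recall that a real divisor class is \emph{pseudo-effective} if it is a limit of effective classes.

\begin{theorem}[{\cite[Theorem 2.2]{bdpp13}}]\label{thm.bdpp}
Let $X$ be a smooth complex projective variety of dimension $q$, and let $\xi$ be a real divisor class on $X$ that is not pseudo-effective. Then there are a smooth projective variety $X'$, a birational morphism $\rho:X'\to X$ and very ample divisors $H_1,\dots,H_{q-1}$ on $X'$ such that $\rho^*\xi\cdot H_1\cdots H_{q-1}<0$.
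\end{theorem}

\subsubsection{The space of channels}
Let $X_0=(\mathbb P^{L-1})^K$, of dimension $q=K(L-1)$. Below, $U$ and $U'$ are distinct $m$-subsets of $[K]$. Since $m\le K-1$, there are at least two such subsets. Let $\fa_U$ and $\fb_U$ be the ideal sheaves generated by the minors of sizes $L$ and $L-1$ of the matrix with rows $\bh_k$, $k\in U$.

The zero set of $\fa_U$ is the image of $\mathcal Z_U$, and it is irreducible. Near a general point of it, the rows in $U$ have rank $L-1$. There the zero set is smooth, $\fa_U$ is its reduced ideal, and $\fb_U$, $\fa_{U'}$ and $\fb_{U'}$ are the unit ideal.

Choose a smooth projective $X$ and a birational morphism $\pi:X\to X_0$ such that all the ideals
\[
\fa_U,\qquad \fa_U\fb_{U'},\qquad \fa_U\fb_{U'}+\fa_{U'}\fb_U
\]
become invertible on $X$. Then $\pi$ factors through the blow-up of $\fa_U$. Hence $X$ contains a prime divisor $E_U$ along which the order of a function is its vanishing order at a general point of $\mathcal Z_U$. Define
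\begin{equation}\label{eq.G}
G_{U,U'}=\operatorname{div}(\fa_U\fb_{U'})-\operatorname{div}(\fa_U\fb_{U'}+\fa_{U'}\fb_U).
\end{equation}
This divisor is effective. By the previous paragraph it contains $E_U$ with multiplicity one, so $G_{U,U'}-E_U$ is effective too.

\subsubsection{The curve}
Let $A=\pi^*\mO(1,\dots,1)$ and $E=\sum_UE_U$. We claim that $A-\lambda E$ is not pseudo-effective. Suppose that it is, and pick a rational $\lambda'$ with $\alpha<\lambda'<\lambda$. The class $A$ is big, so
\[
A-\lambda'E=(1-\lambda'/\lambda)A+(\lambda'/\lambda)(A-\lambda E)
\]
is big as well. Some integral multiple $DA-D\lambda'E$ then has a nonzero section. This section is a polynomial, homogeneous of degree $D$ in each $\bh_k$, that vanishes to order $D\lambda'$ at a general point of each $\mathcal Z_U$. By irreducibility it does so on all of $\mathcal Z_U$. This contradicts $\lambda'>\alpha$.

Apply Theorem~\ref{thm.bdpp} to $\xi=A-\lambda E$. Take one member of each linear system $|H_i|$ with independent indeterminates as coefficients. Let $\FF$ be an algebraic closure of the field that these indeterminates generate over $\CC$. By Bertini's theorem, the $q-1$ members meet in a smooth irreducible projective curve $C$ over $\FF$. Let $\KK=\FF(C)$.

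The incidence variety of these intersections is irreducible and dominates $X'$. Hence the generic point of $C$ maps to the generic point of $X_0$. The affine coordinates $h_{kj}$ of $X_0$ therefore restrict to elements of $\KK$ that are algebraically independent over $\CC$. This is i).

Let $Q_k$ be the least effective divisor on $C$ that bounds the poles of all entries of $\bh_k$. It is the pullback of a hyperplane in the $k$th factor of $X_0$. Put $\delta_k=\deg Q_k$. Let $c_U(p)$ be the multiplicity at $p\in C$ of the pullback of $E_U$. The inequality $\xi\cdot C<0$ reads
\begin{equation}\label{eq.count}
\sum_k\delta_k<\lambda\sum_U\sum_{p\in C}c_U(p).
\end{equation}

\subsubsection{The special points}
Fix $p\in C$, with local ring $\mO_p$ and uniformizer $s$. Call a vector over $\mO_p$ \emph{primitive} if it is nonzero modulo $s$. Let $\hat\bh_k=s^{j}\bh_k$, where $j$ is the multiplicity of $p$ in $Q_k$. This vector is primitive.

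Let $a_U$ be the largest integer $e\ge0$ for which some primitive $\bv\in\mO_p^L$ satisfies $\hat\bh_k\bv\equiv0\pmod{s^e}$ for all $k\in U$. By the Smith normal form,
\[
a_U=\operatorname{ord}_p\fa_U-\operatorname{ord}_p\fb_U .
\]
So the pullback of \eqref{eq.G} has multiplicity $(a_U-a_{U'})^+$ at $p$. Since $G_{U,U'}-E_U$ is effective,
\begin{equation}\label{eq.gap}
c_U(p)\le(a_U-a_{U'})^+\qquad\text{for all }U'\ne U .
\end{equation}
In particular, at most one $U$ has $c_U(p)>0$. If there is one, we call $p$ a \emph{special point of type $U$}.

For such a point write $a=a_U$ and $c=c_U(p)$, and fix a primitive $\bv$ that attains $a$. We claim that
\begin{equation}\label{eq.ord}
\operatorname{ord}_p(\hat\bh_k\bv)\ge a\ \ (k\in U),\qquad
\operatorname{ord}_p(\hat\bh_k\bv)\le a-c\ \ (k\notin U).
\end{equation}
The first inequality is the choice of $\bv$. For the second, form $U'$ by replacing one element of $U$ with $k$. The vector $\bv$ shows that $a_{U'}\ge\min(a,\operatorname{ord}_p(\hat\bh_k\bv))$, while \eqref{eq.gap} gives $a_{U'}\le a-c<a$.

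\subsubsection{The beams}
For a divisor $Q$ on $C$, let $\mL(Q)=\{f\in\KK:\operatorname{div}f+Q\ge0\}\cup\{0\}$. Let $g$ be the genus of $C$. A general divisor $\Theta$ of degree $g-1$ has $\mL(\Theta)=0$, and it is then nonspecial by Riemann--Roch. We choose it with support disjoint from the special points. For every effective $Q$, we have $\dim_\FF\mL(\Theta+Q)=\deg Q$. Define
\[
I_k=\mL(\Theta+Q_k),
\]
which has dimension $\delta_k$.

Let $p$ be a special point of type $U$, with $a$, $c$ and $\bv$ as above. For $e\ge1$, the principal-part map $\mL(\Theta+ep)\to s^{-e}\mO_p/\mO_p$ is injective because $\mL(\Theta)=0$. Both sides have dimension $e$, so it is bijective. For each of the $c$ integers $e$ with $a-c<e\le a$, there is therefore a vector
\[
\bx_{p,e}\in\mL(\Theta+ep)^L\qquad\text{with}\qquad \bx_{p,e}-s^{-e}\bv\in\mO_p^L .
\]
Put these vectors in $\mX_S$ for $S=[K]\setminus U$. Then $r=\sum_U\sum_pc_U(p)$, so \eqref{eq.count} is iv).

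We have $\bh_k\bx_{p,e}\in\mL(\Theta+Q_k+ep)$. This function lies in $I_k$ exactly when $\hat\bh_k\bx_{p,e}$ is regular at $p$. For $k\in U$ it is regular there by \eqref{eq.ord}, which proves ii).

For $k\notin U$, \eqref{eq.ord} shows that $\hat\bh_k\bx_{p,e}$ has a pole at $p$ of order $e-\operatorname{ord}_p(\hat\bh_k\bv)\ge1$. These orders are distinct for distinct $e$. The beams of all other special points are regular at $p$. Hence an $\FF$-linear combination of the desired gains at user $k$ can lie in $I_k$ only if the coefficients belonging to each $p$ are zero. This proves iii) and completes the proof of Proposition~\ref{prop.sym}.

\subsection{The vanishing order for two antennas}\label{sec.order}

We prove Lemma~\ref{lem.order} in a slightly stronger form. Let $f\ne0$ be homogeneous of degree $D_k$ in $\bh_k\in\CC^2$, and let it vanish to order $\mu$ on every $\mathcal Z_U$. We show that
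\begin{equation}\label{eq.strong}
\mu\le\frac{\bar D}{K-1}\binom m2,\qquad \bar D=\frac1K\sum_kD_k .
\end{equation}
Replacing $f$ by the product of its $K!$ permuted copies multiplies both $\mu$ and $\bar D$ by $K!$. We may thus assume that $f$ is symmetric, of degree $D$ in each $\bh_k$.

Put $\bh_k=(1,z_k)$, so that $f$ has degree at most $D$ in each $z_k$. Let $\nu_i$ be the exact order of $f$ along the linear space $z_1=\dots=z_i$. Then $0=\nu_1\le\nu_2\le\cdots$ and $\nu_m\ge\mu$. For $i<K$, expand
\[
f(w+\epsilon u_1,\dots,w+\epsilon u_i,z_{i+1},\dots,z_K)=\epsilon^{\nu_i}g(w,u,z)+O(\epsilon^{\nu_i+1}).
\]
The polynomial $g$ is nonzero and homogeneous of degree $\nu_i$ in $u$. We bound its degree in $w$ from both sides.

First, apply the same substitution to the polynomial
\[
(z_1\cdots z_i)^Df(1/z_1,\dots,1/z_i,z_{i+1},\dots,z_K).
\]
Since $1/(w+\epsilon u_k)=1/w-\epsilon u_k/w^2+O(\epsilon^2)$, the coefficient of $\epsilon^{\nu_i}$ is $\pm w^{iD-2\nu_i}g(1/w,u,z)$. This coefficient is a polynomial, so $\deg_wg\le iD-2\nu_i$.

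Second, let $j>i$. By symmetry, $f$ lies in the ideal $(z_1-z_j,\dots,z_i-z_j)^{\nu_{i+1}}$. After the substitution it lies in $(w-z_j,\epsilon)^{\nu_{i+1}}$. Hence $(w-z_j)^{\nu_{i+1}-\nu_i}$ divides $g$. This holds for each of the $K-i$ values of $j$, so $(K-i)(\nu_{i+1}-\nu_i)\le iD-2\nu_i$. Equivalently,
\[
(K-i)\,\nu_{i+1}\le iD+(K-i-2)\,\nu_i .
\]

For $i\le m-1\le K-2$, the coefficient $K-i-2$ is nonnegative. If $\nu_i\le\binom i2D/(K-1)$, then the identity
\[
i(K-1)+(K-i-2)\binom i2=(K-i)\binom{i+1}2
\]
gives $\nu_{i+1}\le\binom{i+1}2D/(K-1)$. Induction from $\nu_1=0$ proves \eqref{eq.strong}. This completes the proofs of Lemma~\ref{lem.order} and Theorem~\ref{thm.main}.

\section{Discussion}\label{sec.disc}

\subsection{More than two antennas}

Grouping the antennas in pairs extends Lemma~\ref{lem.order}.

\begin{corollary}\label{cor.pairs}
Let $m\ge L$ and $\beta=m(m-1)/(K-1)$. Then $1/\alpha\ge L/\beta$ if $L$ is even, and $1/\alpha\ge(L-1)/\beta+1/m$ if $L$ is odd. In particular, for even $L$,
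\[
T^*(t/K)\le1-\frac tK+\frac{\binom{K-2}{t+1}}{L\binom Kt}.
\]
\end{corollary}
\begin{IEEEproof}
Take $f$, $D$ and $\mu$ as in the definition of $\alpha$. Split the $L$ coordinates into pairs, with one singleton if $L$ is odd. For each block, consider the locus where the restrictions of the $\bh_k$, $k\in U$, to that block do not have full column rank. It lies in $\mathcal Z_U$, and it is preserved when each block of each $\bh_k$ is scaled separately. The multihomogeneous components of $f$ for these scalings are linear combinations of rescaled copies of $f$. They therefore vanish to order $\mu$ on all these loci.

Take a nonzero component, and let $\bar D_j$ be its degree in block $j$, averaged over the users. Then $\sum_j\bar D_j=D$. Fix the variables outside block $j$ at general values. For a pair, \eqref{eq.strong} gives $\bar D_j\ge2\mu/\beta$. For a singleton we get a monomial whose exponents sum to at least $\mu$ over every $U$, so $\bar D_j\ge\mu/m$. Summing over $j$ bounds $D/\mu$ from below. The last statement follows from Theorem~\ref{thm.gen}(b) and \eqref{eq.id}.
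\end{IEEEproof}

Since $\beta<m$, the resulting delivery time is below \eqref{eq.hnd} for every $L\ge2$ and $m\ge L$.

\begin{corollary}
For every $L$ and $\gamma$,
\[
T_L(\gamma)\le T^*(\gamma)\le T_L(\gamma)+1-\gamma\le2\,T_L(\gamma).
\]
Moreover, $T^*(\gamma)=T_L(\gamma)$ whenever $K\gamma\ge K-L-1$.
\end{corollary}
\begin{IEEEproof}
By convexity and Theorem~\ref{thm.gen}, it suffices to treat $\gamma=t/K$ with $m\ge L$. We can rewrite \eqref{eq.Tt} as
\[
T_{L,t}=\Big(1-\frac tK\Big)\Big(1+\frac{m\,\theta}{L(t+1)}\Big),\qquad
\theta=\frac{\binom{m-1}{L-1}}{\binom{K-1}{L-1}} .
\]
The number $\theta$ is the probability that a random $(L-1)$-subset of $K-1$ users avoids $t+1$ given users. So $1-\theta\le(L-1)(t+1)/(K-1)$. Corollary~\ref{cor.pairs} gives $\alpha\le m/L$. The upper bound of Theorem~\ref{thm.gen}(b) therefore exceeds $T_{L,t}$ by at most
\[
\Big(1-\frac tK\Big)\frac{m(L-1)}{L(K-1)}\le1-\frac tK .
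\]
If $m=L$, the sets $\mathcal Z_U$ are distinct irreducible hypersurfaces, and $f$ is divisible by the $\mu$th power of each $L\times L$ determinant. Thus $D\ge\mu\binom{K-1}{L-1}$. This gives $\alpha\le m\theta/L$, and the two bounds agree.
\end{IEEEproof}

The achievable value at $m=L$ was obtained earlier in \cite{xtl17}.

The two bounds of Theorem~\ref{thm.gen} do not always agree when $L\ge3$. For $L=3$, $K=6$ and $t=1$, agreement would require $\alpha=2/5$. The determinant that tests whether six points of the plane lie on a conic has degree two in each point, and it vanishes when any four of them are collinear. Hence $\alpha\ge1/2$. We do not know which bound should be improved in this case.

\subsection{Decentralized placement}

\begin{corollary}
Let $L=2$, and let each user store each library bit independently with probability $\gamma$, as in \cite{mn15}. The optimal delivery time for this placement is
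\[
1-\gamma+\frac12\sum_{i=3}^K(1-\gamma)^i .
\]
\end{corollary}
\begin{IEEEproof}
With probability tending to one, the part of each file stored by exactly a given $t$-set of users has $\gamma^t(1-\gamma)^{K-t}F+o(F)$ bits. So $a_t\to\binom Kt\gamma^t(1-\gamma)^{K-t}$. Serving each $t$ separately as in Section~\ref{sec.ach} achieves $\sum_ta_tT_{2,t}$, and \eqref{eq.c3} shows that this is optimal. Finally, $\sum_ta_t\binom{K-i}t/\binom Kt\to(1-\gamma)^i$ for each $i$.
\end{IEEEproof}

\subsection{Length of time expansion}

The length $\tau$ in \eqref{eq.tau} depends on the curve supplied by Theorem~\ref{thm.bdpp}, and the proof gives no bound on its degree or genus. The scheme thus establishes the limit, but it is not a practical design. Explicit curves, such as the line in the example, give explicit schemes.

\section{Conclusions and Future Work}\label{sec.con}

We determined the optimal delivery time of the two-antenna cache-aided broadcast channel with uncoded placement, for any number of users, any cache size and at least as many files as users. The scheme applies monomials to base vectors that are rational functions on a curve through the channel realization. Desired symbols are separated by their poles, and all interference at a user falls in one Riemann--Roch space. For any number of antennas, we obtained bounds within a factor of two of each other.

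The exact delivery time for $L\ge3$ and $1\le t\le K-L-2$ remains open. So do the cases of coded placement and of fewer files than users. It would also be useful to construct the curves explicitly, since this would bound the time expansion needed to approach the optimum.

\end{document}
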